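\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\2{\mathbb Z_2}
\def\ind{{\rm ind}}
\def\coind{{\rm coind}}

\title{Unavoidable multicolored subgraphs and the exact strength of
topological obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological lower bound on the chromatic number forces certain subgraphs to
appear multicolored in every proper coloring, however many colors are used. We
determine all connected graphs forced in this way, for each of the four usual
bounds derived from box complexes. If the value of the bound is $t$, these are
the subgraphs of $K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$, with one addition:
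for even $t$ the coindex of ${\rm Hom}(K_2,G)$ also forces the star
$K_{1,t/2+1}$. This answers a question of Simonyi, Tardos, and Vre\'cica in
the negative. We also settle its counterpart about covers of the sphere.

We further prove that the $t$-chromatic Schrijver graph $SG(n,k)$ has local
chromatic number $\lfloor t/2\rfloor+2$ whenever $t\ge3$ and $k>19t$. This
value was known for $k$ of order $t^2$. A linear lower bound on $k$ is
necessary.
\bigskip
\par\noindent
{\it 2020 Mathematics Subject Classification.} Primary 05C15; Secondary 55M20.
\par\noindent
{\it Key words and phrases}. Local chromatic number, box complex, Ky Fan's
theorem, Schrijver graph.
\end{abstract}

\section{Introduction}

A proper coloring may use many colors and still show only a few of them to any
single vertex. Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl, and Seress
\cite{EFHKRS} introduced a parameter that measures how few. We write $N(v)$ for
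the set of neighbors of a vertex $v$.

\begin{defi} {\rm(\cite{EFHKRS})}
The {\em local chromatic number} $\psi(G)$ is the least $r$ for which $G$ has a
proper coloring with at most $r-1$ colors on $N(v)$ for every vertex $v$.
\end{defi}

Graphs with $\psi(G)=3$ can have arbitrarily large chromatic number
\cite{EFHKRS}. This cannot happen when the chromatic number is large for a
topological reason, as in Lov\'asz's solution \cite{Lov} of Kneser's problem.
Call a subgraph of a colored graph {\em multicolored} if its vertices have
pairwise different colors. Simonyi and Tardos \cite{ST} deduced from a theorem
of Ky Fan \cite{Fan} that if the topological method gives $\chi(G)\ge t$, then
every proper coloring of $G$ contains a multicolored
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$. Simonyi, Tardif, and Zsb\'an
\cite{STZ} extended this to the strongest bound in the hierarchy of
Matou\v{s}ek and Ziegler \cite{MZ}.

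Simonyi, Tardos, and Vre\'cica \cite{STV} discovered that the members of this
hierarchy can be told apart by the subgraphs they force. For even $t$, one
obstruction forces a multicolored star $K_{1,t/2+1}$, while a closely related
one does not. They asked whether the star is only the visible part of something
larger. Specifically, they asked whether the first obstruction always forces a
multicolored $K_{t/2-1,t/2+1}$ for even $t\ge6$, and they left every
$K_{l,t/2+1}$ with $2\le l\le t/2-1$ undecided. They also posed a topological
form of the question, which would strengthen a covering theorem of
\v{S}\v{c}epin \cite{Scep}. (Another problem of \cite{STV}, on the coindex of
suspensions, is the subject of the recent preprint \cite{Dan}.)

We answer both questions in the negative: even $K_{2,t/2+1}$ can be avoided.
This leads to the complete list of connected graphs forced by each of the four
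index and coindex bounds. The list consists of the subgraphs of
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ and, in the case found in
\cite{STV}, the star. So this one star is the whole difference between the four
obstructions. Moreover, knowing the entire equivariant homotopy type of the box
complex forces no further connected graph. The underlying fact is that the
theorems of Ky Fan and \v{S}\v{c}epin are the only restrictions on the pair of
multiplicities at antipodal points in a cover of the sphere.

Our second result concerns Schrijver graphs, the main examples in \cite{ST} and
\cite{STV}. These papers show that the Schrijver graph $SG(n,k)$ of chromatic
number $t=n-2k+2\ge3$ satisfies
$$\psi(SG(n,k))=\left\lfloor {t\over2}\right\rfloor+2$$
provided $k$ is at least a constant times $t^2$. At the other extreme,
$\psi(SG(n,2))=t$ \cite{ST}. We prove the displayed formula for all $k>19t$. It
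fails for $k<t/2-1$, so the transition takes place when $k$ is of order $t$.

The lower bounds we use are all known. Our contribution is the colorings and
covers that match them, and these are explicit. We do not classify the
disconnected forced subgraphs, and we do not find the exact constant in the
threshold for Schrijver graphs.

\section{Preliminaries}

\subsection{Topological lower bounds on the chromatic number}

All graphs are finite and simple. For background on the notions below see
\cite{Mat}.

A {\em $\2$-space} is a topological space with a continuous involution, and a
{\em $\2$-map} is a continuous map commuting with the involutions. The sphere
$\mathbb S^h$ carries the involution $x\mapsto-x$. The index $\ind(X)$ is the
least $h$ for which there is a $\2$-map $X\to\mathbb S^h$. The coindex
$\coind(X)$ is the largest $h$ for which there is a $\2$-map
$\mathbb S^h\to X$.

Consider the pairs $(S,T)$ of disjoint vertex sets of a graph $G$ such that
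each vertex of $S$ is adjacent to each vertex of $T$. These pairs are the
simplices of the {\em box complex} $B_0(G)$, whose vertex set consists of two
copies of $V(G)$. The pairs with $S\ne\emptyset\ne T$, viewed as products of
two simplices, are the cells of the complex ${\rm Hom}(K_2,G)$. As in
\cite{STV}, we denote the body of the latter by $H(G)$. Exchanging $S$ and $T$
makes both bodies $\2$-spaces, and we have (see \cite{MZ,STV})
\begin{equation}\label{chain}
\begin{split}
\chi(G)&\ge\ind(H(G))+2\ge\ind(\|B_0(G)\|)+1\\
&\ge\coind(\|B_0(G)\|)+1\ge\coind(H(G))+2.
\end{split}
\end{equation}

\begin{defi} {\rm(\cite{ST})}
A graph $G$ is {\em topologically $t$-chromatic} if the third lower bound in
(\ref{chain}) is at least $t$. It is {\em strongly topologically $t$-chromatic}
if the fourth one is at least $t$.
\end{defi}

The next theorem was proved in \cite{ST} for topologically $t$-chromatic
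graphs, and in \cite{STZ} in the form given here.

\begin{thm}\label{zigzag} {\rm(\cite{ST,STZ})}
If $\ind(H(G))+2\ge t\ge2$, then every proper coloring of $G$ contains a
multicolored $K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$.
\end{thm}

Note that $\psi(G)\ge r+1$ holds exactly when every proper coloring of $G$
contains a multicolored $K_{1,r}$.

\begin{thm}\label{star} {\rm(\cite{STV})}
Let $t\ge3$. Every strongly topologically $t$-chromatic graph $G$ has
$\psi(G)\ge\lfloor t/2\rfloor+2$. For even $t$ there is a topologically
$t$-chromatic graph $G$ with $\psi(G)=t/2+1$.
\end{thm}

For one corollary we need to turn continuous maps into graph homomorphisms. The
following statement combines the Equivalence and Approximation Theorems of
Wrochna \cite{Wr}. He works with a box complex that is $\2$-homotopy equivalent
to $H(G)$ by \cite{Cs}.

\begin{prop}\label{approx} {\rm(\cite{Wr})}
If there is a $\2$-map $H(G)\to H(K)$, then there is a graph $G'$ such that
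$H(G')$ is $\2$-homotopy equivalent to $H(G)$ and $G'$ has a homomorphism to
$K$.
\end{prop}

\subsection{Schrijver graphs and their blocks}\label{blocks}

The vertices of the {\em Schrijver graph} $SG(n,k)$ are the $k$-subsets of
$[n]=\{1,\dots,n\}$ that contain no two cyclically consecutive elements. Two
vertices are adjacent if they are disjoint. Whenever we discuss this graph we
put $t=n-2k+2$ and assume $t\ge3$. Its chromatic number is $t$ \cite{Schr}, and
it is strongly topologically $t$-chromatic, see \cite{ST,STV}.

We use the partition of $[n]$ into odd intervals from \cite{ST}. Choose
positive integers $q_1,\dots,q_t$ with
$$\sum_{i=1}^t(q_i-1)=k-1.$$
Then $\sum_i(2q_i-1)=n$, so $[n]$ can be cut into intervals $I_1,\dots,I_t$
with $|I_i|=2q_i-1$. We call them {\em blocks}. Let $O_i$ consist of the first,
third, \dots, last element of $I_i$, so that $|O_i|=q_i$.

For vertices named $A,B,A',B'$ we write $a_i=|A\cap O_i|$, $b_i=|B\cap O_i|$,
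and so on. The {\em holes} of an edge $AB$ are the elements of
$[n]\setminus(A\cup B)$.

\begin{lem}\label{holes}
Let $AB$ be an edge of $SG(n,k)$ with $z_i$ holes in the block $I_i$.
\begin{description}
\item[(i)] We have $\sum_iz_i=t-2$ and $q_i-z_i\le a_i+b_i\le q_i$.
\item[(ii)] If $z_i=0$, then $\{a_i,b_i\}=\{0,q_i\}$.
\item[(iii)] For every vertex $A$ there are indices $i$ and $j$ with $a_i=q_i$
and $a_j=0$.
\end{description}
\end{lem}

\proof
There are $n-2k$ holes, and each element of $O_i$ is in $A$, is in $B$, or is a
hole. This gives (i). If $z_i=0$, then $A$ and $B$ alternate along $I_i$, which
gives (ii).

A vertex $A$ has at most $q_i-1$ elements in $I_i$ unless $A\cap I_i=O_i$.
Since $|A|>\sum_i(q_i-1)$, we have $a_i=q_i$ for some $i$. The cyclic shift of
$A$ by one is a neighbor of $A$. It contains some $O_j$ by the same argument,
and then $a_j=0$.
\hfill$\Box$

\section{Multiplicities at antipodal points of the sphere}\label{sphere}

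By an {\em antipodal-free cover} of $\mathbb S^h$ we mean a finite cover by
open sets, none of which contains both $x$ and $-x$ for any $x$. The
{\em multiplicity} $\mu(x)$ is the number of sets of the cover that contain
$x$. Two restrictions on $\mu$ are known.

\begin{thm}\label{known}
Let $t\ge3$ and consider an antipodal-free cover of $\mathbb S^{t-2}$.
\begin{description}
\item[(i)] {\rm(\cite{Fan}, see also \cite{ST})} There is a point $x$ with
$\mu(x)\ge\lceil t/2\rceil$ and $\mu(-x)\ge\lfloor t/2\rfloor$.
\item[(ii)] {\rm(\cite{Scep}, see also \cite{IJ,STV})} There is a point $x$
with $\mu(x)\ge\lfloor t/2\rfloor+1$.
\end{description}
\end{thm}

For odd $t$ the first statement implies the second. For even $t\ge6$ the
topological question of \cite{STV} asks whether the point in (ii) can be chosen
with $\mu(-x)\ge t/2-1$. We show that nothing beyond the trivial $\mu(-x)\ge1$
can be guaranteed.

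\begin{defi}
A pair $(l,m)$ of positive integers is {\em $t$-admissible} if
$$\max(l,m)\le\lceil t/2\rceil\quad\hbox{and}\quad
\min(l,m)\le\lfloor t/2\rfloor,$$
or if $\{l,m\}=\{1,\lfloor t/2\rfloor+1\}$.
\end{defi}

A $t$-admissible pair stays $t$-admissible if an entry is replaced by a smaller
positive integer.

\begin{thm}\label{cover}
For every $t\ge3$ the sphere $\mathbb S^{t-2}$ has an antipodal-free cover by
$t+1$ sets in which $(\mu(x),\mu(-x))$ is $t$-admissible for all $x$.

Consequently, a pair $(l,m)$ of positive integers is $t$-admissible if and only
if every antipodal-free cover of $\mathbb S^{t-2}$ has a point $x$ with
$\mu(x)\ge l$ and $\mu(-x)\ge m$.
\end{thm}

We use the following model of the sphere:
$$Z_t=\{x\in\mathbb R^t:\ \max_ix_i=8,\ \min_ix_i=-8\}.$$
Every nonconstant vector is taken to $Z_t$ by a unique increasing affine
transformation of its coordinates. Applied to the unit sphere of the hyperplane
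$\sum_ix_i=0$, this gives a homeomorphism $\mathbb S^{t-2}\to Z_t$ that commutes
with $x\mapsto-x$.

We say that $y\in Z_t$ is {\em near} $x\in Z_t$ if $\|x-y\|_\infty<1$. Let
$x_{(j)}$ denote the $j$th largest coordinate of $x$. Then
$(-x)_{(j)}=-x_{(t+1-j)}$, and $|x_{(j)}-y_{(j)}|<1$ whenever $y$ is near $x$.

\begin{lem}\label{rule}
For every $t\ge3$ there is a map $c:Z_t\to\{0,1,\dots,t\}$ such that the sets
$$C(x)=\{c(y):\ y\hbox{ is near }x\}$$
have the following two properties for all $x\in Z_t$. The sets $C(x)$ and
$C(-x)$ are disjoint, and the pair $(|C(x)|,|C(-x)|)$ is $t$-admissible.
\end{lem}

\proof
First let $t=2s+1$. This case is a geometric form of the construction in
\cite{ST}. Put $c(y)=0$ if $y_{(s+1)}\ge2$. Otherwise let $c(y)$ be the least
$i$ with $y_i=8$.

If $0\in C(x)$, then $x_{(s+1)}>1$. If $i\in C(x)$ and $i\ne0$, then $x_i>7$
and $x_{(s+1)}<3$. Since $(-x)_{(s+1)}=-x_{(s+1)}$, the sets $C(x)$ and $C(-x)$
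are disjoint. Each contains at most $s$ nonzero colors, and at most one of them
contains $0$, as required.

Now let $t=2s$. Write $u(y)=y_{(s)}$ and $v(y)=y_{(s+1)}$ for the two middle
coordinates. Then
$$u(-y)=-v(y),\qquad v(-y)=-u(y).$$
We divide the points $y\in Z_t$ into three types.
\begin{description}
\item[Type I:] $u(y)\ge6$ and $v(y)>-4$. We put $c(y)=0$.
\item[Type II:] $u(y)\ge2$ and $v(y)\le-4$. We let $c(y)$ be the least $i$ with
$y_i>0$.
\item[Type III:] all other points. We let $c(y)$ be the least $i$ with $y_i=8$.
\end{description}
Every point of type III has $u(y)<6$. Fix $x\in Z_t$, and consider what each
type contributes to $C(x)$.

Points of type I contribute only the color $0$. If such a point is near $x$,
then
\begin{equation}\label{typeone}
u(x)>5\quad\hbox{and}\quad v(x)>-5.
\end{equation}

Let $y$ be a point of type II near $x$. Each coordinate of $y$ is at least $2$
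or at most $-4$, so $x$ and $y$ are positive in the same coordinates. Hence all
points of type II near $x$ have the same color $i$, and $x_i>0$. Also,
\begin{equation}\label{typetwo}
v(x)<-3.
\end{equation}

If a point of type III and color $i$ is near $x$, then $x_i>7$ and $u(x)<7$. As
$u(x)$ is the $s$th largest coordinate, at most $s-1$ colors arise in this way.

Thus $x_i>0$ for each nonzero color $i\in C(x)$, and no such color belongs to
$C(-x)$. If $0$ belonged to both sets, then (\ref{typeone}) would give $u(x)>5$
and $-u(x)=v(-x)>-5$, a contradiction. So $C(x)$ and $C(-x)$ are disjoint.

Adding the three contributions gives $|C(x)|\le s+1$. If both $|C(x)|$ and
$|C(-x)|$ are at most $s$, we are done. By symmetry it remains to consider the
case $|C(x)|=s+1$. Then points of type I and of type II both occur near $x$, so
(\ref{typeone}) and (\ref{typetwo}) hold. Every point $y$ near $-x$ therefore
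satisfies
$$u(y)>-v(x)-1>2\quad\hbox{and}\quad v(y)<-u(x)+1<-4.$$
So all points near $-x$ are of type II. We have seen that they then have the
same color, that is, $|C(-x)|=1$.
\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Theorem~\ref{cover}.}
For $0\le i\le t$ let $U_i=\{x\in Z_t:i\in C(x)\}$. Each $U_i$ is a union of
open balls of $Z_t$, and $x\in U_{c(x)}$, so these sets form an open cover. Its
multiplicity at $x$ is $|C(x)|$. Lemma~\ref{rule} now gives the first
statement.

If $(l,m)$ is not $t$-admissible, this cover has no point with $\mu(x)\ge l$
and $\mu(-x)\ge m$. If $(l,m)$ is $t$-admissible, every antipodal-free cover
has such a point by Theorem~\ref{known}.
\hfill$\Box$

\medskip\par\noindent
{\it Remark 1.}
The new element of the construction is the region of type II. By
\v{S}\v{c}epin's theorem, $s+1$ colors must meet somewhere. Here they meet only
where all three types come together, around $(u,v)=(6,-4)$. The antipodal
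points lie around $(u,v)=(4,-6)$, well inside the region of type II. There the
set of positive coordinates is locally constant, and hence so is the color.
\hfill$\Diamond$

\section{Unavoidable multicolored subgraphs}\label{graphs}

We now return to graphs and compare the four bounds in (\ref{chain}).

\begin{defi}
A graph $F$ is {\em unavoidable} for a class of graphs if every proper coloring
of every graph in the class contains a multicolored copy of $F$.
\end{defi}

\begin{thm}\label{class}
Let $t\ge3$ and let $F$ be a connected graph.
\begin{description}
\item[(i)] Fix one of the first three lower bounds in (\ref{chain}), and
consider the graphs for which it is at least $t$. Then $F$ is unavoidable for
this class if and only if $F$ is a subgraph of
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$.
\item[(ii)] The graph $F$ is unavoidable for the strongly topologically
$t$-chromatic graphs if and only if $F$ is a subgraph of
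$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ or $F=K_{1,\lfloor t/2\rfloor+1}$.
\end{description}
\end{thm}

In particular, for even $t\ge6$ the graph $K_{t/2-1,t/2+1}$ is not unavoidable
for strongly topologically $t$-chromatic graphs. This answers the question of
\cite{STV}. In fact a single coloring of a single graph avoids all connected
graphs not listed in (ii).

\begin{lem}\label{single}
Let $t=n-2k+2\ge3$ and $k\ge16t^3$. Then $SG(n,k)$ has a proper coloring with
$t+1$ colors in which every connected multicolored subgraph is isomorphic to
$K_{1,\lfloor t/2\rfloor+1}$ or to a subgraph of
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$.
\end{lem}

\proof
Choose the numbers $q_i$ of Subsection~\ref{blocks} as equal as possible. Then
$q_i\ge\lfloor(k-1)/t\rfloor+1\ge k/t\ge16t^2$. To a vertex $A$ assign the
vector $x(A)$ with coordinates
$$x_i(A)=16a_i/q_i-8.$$
By Lemma~\ref{holes}(iii) we have $x(A)\in Z_t$. By Lemma~\ref{holes}(i), each
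edge $AB$ satisfies
$$\|x(A)+x(B)\|_\infty\le{16(t-2)\over16t^2}<{1\over t}.$$
Give $A$ the color $c(x(A))$, where $c$ is the map of Lemma~\ref{rule}. The
triangle inequality gives the following.
\begin{description}
\item[$(*)$] If a walk of length $j\le t$ leads from $A$ to $B$, then $x(B)$ is
near $(-1)^jx(A)$, so the color of $B$ belongs to $C((-1)^jx(A))$.
\end{description}
Taking $j=0$ and $j=1$ shows that the coloring is proper.

Let $F$ be a connected multicolored subgraph, let $A$ be one of its vertices,
and put $x=x(A)$. Since $F$ has at most $t+1$ vertices, all distances from $A$
in $F$ are at most $t$.

Suppose an edge of $F$ joins two vertices at the same distance $j$ from $A$.
Then $F$ has at least $j+2$ vertices, so $j+1\le t$. Either end of this edge is
reached from $A$ by walks of lengths $j$ and $j+1$. By $(*)$ its color lies in
both $C(x)$ and $C(-x)$, which is impossible.

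So $F$ is bipartite, with sides given by the parity of the distance from $A$.
By $(*)$ the colors of one side lie in $C(x)$ and those of the other side lie
in $C(-x)$. As $F$ is multicolored, it is a subgraph of $K_{|C(x)|,|C(-x)|}$.
The pair $(|C(x)|,|C(-x)|)$ is $t$-admissible, and every connected proper
subgraph of $K_{1,\lfloor t/2\rfloor+1}$ is a subgraph of
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$. The lemma follows.
\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Theorem~\ref{class}.}
The listed graphs are unavoidable by (\ref{chain}) and Theorems~\ref{zigzag}
and~\ref{star}.

The Schrijver graph of Lemma~\ref{single} belongs to all four classes. So the
only connected graph that can be unavoidable for one of them without being a
subgraph of $K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ is
$K_{1,\lfloor t/2\rfloor+1}$. This proves (ii).

For odd $t$ this star is itself a subgraph of
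$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$. For even $t$, Theorem~\ref{star}
provides a topologically $t$-chromatic graph with a proper coloring that avoids
the star. By (\ref{chain}) this graph belongs to each class in (i), which
proves (i).
\hfill$\Box$

\medskip

One might hope that a finer invariant of $H(G)$ than its index and coindex
would force additional subgraphs. For connected subgraphs this is not so.

\begin{cor}\label{homotopy}
Let $G$ be a graph with $t=\ind(H(G))+2\ge3$. Consider the class of all graphs
$G'$ for which $H(G')$ is $\2$-homotopy equivalent to $H(G)$. The connected
graphs unavoidable for this class are the connected subgraphs of
$K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ and possibly one more graph, the star
$K_{1,t/2+1}$ for even $t$.
\end{cor}

\proof
All graphs $G'$ in the class have $\ind(H(G'))=t-2$, so Theorem~\ref{zigzag}
applies to them.

For the converse, let $K$ be the Schrijver graph of Lemma~\ref{single}. There
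are $\2$-maps $H(G)\to\mathbb S^{t-2}\to H(K)$. By Proposition~\ref{approx},
some graph $G'$ in the class has a homomorphism to $K$. Color each vertex of
$G'$ with the color of its image. The homomorphism is injective on every
multicolored subgraph, so each of these has a multicolored copy in $K$. Now
apply Lemma~\ref{single}.
\hfill$\Box$

\medskip\par\noindent
{\it Remark 2.}
For $t\ge5$ the number of colors in Lemma~\ref{single} cannot be lowered. By
\cite{ST3}, a proper coloring of a topologically $t$-chromatic graph with only
$t$ colors contains a multicolored $K_{l,m}$ whenever $l+m=t$.
\hfill$\Diamond$

\section{Local chromatic number of Schrijver graphs}\label{schrijver}

Simonyi and Tardos \cite{ST} determined $\psi(SG(n,k))$ for odd $t$ and
$n\ge4t^2-7t$. Theorem~\ref{star} settled the even case in a similar range
\cite{STV}. We replace the quadratic condition by a linear one.

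\begin{thm}\label{linear}
If $t=n-2k+2\ge3$ and $k>19t$, then
$$\psi(SG(n,k))=\left\lfloor{t\over2}\right\rfloor+2,$$
and this value is attained by a coloring with $t+1$ colors.
\end{thm}

The outline of the proof comes from \cite{ST}. One starts from a $t$-coloring
and gives a new color to all neighbors of the vertices that see too many
colors. The difficulty is to keep the new color class independent. In \cite{ST}
this is achieved with blocks of length of order $t$, so that even all the holes
of an edge together have little effect on a block.

Our blocks may have bounded length, so the holes of one edge can completely
change a constant fraction of them. The new idea is a trade-off. A block that is
partly filled by a vertex takes up at least one hole of every edge at that
vertex. Only the remaining holes can be concentrated elsewhere, and a vertex
with many such holes has few partly filled blocks.

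\medskip

Put $d=t-2$. Since $k-1\ge19t$, we can choose the blocks with $q_i\ge20$ for
all $i$. For a vertex $A$ let
$$c_0(A)=\min\{i:\ a_i\ge q_i-5\}.$$
This is defined by Lemma~\ref{holes}(iii). It is a proper coloring because
$2(q_i-5)>q_i$. Define further
$$D(A)=\{i:\ 3\le a_i<q_i\},\qquad W(A)=\{i:\ 3\le a_i\le5\},\qquad
e(A)=d-|D(A)|.$$
Note that $W(A)\subseteq D(A)$.

Consider any edge at $A$, with $z_i$ holes in $I_i$. Its {\em surplus} at $i$,
with respect to $A$, is $z_i-1$ if $i\in D(A)$ and $z_i$ otherwise. By
Lemma~\ref{holes}(i) and (ii), the surpluses are nonnegative and their sum is
$e(A)$.

\begin{lem}\label{seen}
The coloring $c_0$ uses at most $|W(A)|+e(A)/4+1$ colors on $N(A)$.
\end{lem}

\proof
If a neighbor of $A$ has color $i$, then $a_i\le5$. So $i\in W(A)$ or
$a_i\le2$. Let $J$ be the set of colors $i$ on $N(A)$ with $a_i\le2$. We may
assume $J\ne\emptyset$.

Take a neighbor $B$ whose color is the largest element of $J$. For every other
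$i\in J$ the definition of $c_0$ gives $b_i\le q_i-6$. Hence the edge $AB$ has
at least $q_i-a_i-b_i\ge4$ holes in $I_i$. As $i\notin D(A)$, the surplus at
$i$ is at least $4$. Therefore $4(|J|-1)\le e(A)$.
\hfill$\Box$

\begin{lem}\label{walk}
If $A,B,B',A'$ is a walk in $SG(n,k)$, then
$$|W(A)|+{e(A)\over4}+|W(A')|+{e(A')\over4}\le d.$$
\end{lem}

\proof
Put $E=e(A)+e(A')$ and $f=d-|W(A)|-|W(A')|$. We must show $E\le4f$.

Call $i\in W(A)$ {\em full} if $a'_i=q_i$, and {\em low} if $a'_i\le5$. In the
same way, call $i\in W(A')$ full if $a_i=q_i$, and low if $a_i\le5$. Let
$\alpha$ be the number of full elements of $W(A)$ plus the number of full
elements of $W(A')$. Let $\beta$ be the corresponding sum for low elements. An
index in $W(A)\cap W(A')$ is low in both sets and is counted twice in $\beta$.
We prove three inequalities.

First, an element of $W(A)$ that is neither full nor low belongs to
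$D(A')\setminus W(A')$. The same holds with $A$ and $A'$ exchanged. Hence
$|D(A)|+|D(A')|\ge2|W(A)|+2|W(A')|-\alpha-\beta$, that is,
\begin{equation}\label{first}
E\le2f+\alpha+\beta.
\end{equation}

Second, let $z_i$ and $z'_i$ count the holes in $I_i$ of the outer edges $AB$
and $A'B'$. A low index $i$ has $a_i\le5$ and $a'_i\le5$. By
Lemma~\ref{holes}(i),
$$q_i\ge b_i+b'_i\ge(q_i-5-z_i)+(q_i-5-z'_i),$$
so $z_i+z'_i\ge q_i-10\ge10$. The surpluses of these two edges at $i$, with
respect to $A$ and $A'$, thus add up to at least $8$. There are at least
$\beta/2$ different low indices, and all the surpluses of the two edges add up
to $E$. Therefore
\begin{equation}\label{second}
4\beta\le E.
\end{equation}

Third, consider the middle edge $BB'$. Let $i\in W(A)$ be an index that is not
low. Then $b_i\le q_i-3$ and $b'_i\le q_i-6$, so $BB'$ has a hole in $I_i$ by
Lemma~\ref{holes}(ii). If $i$ is full, then $b'_i=0$, and $BB'$ has at least
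$q_i-b_i\ge3$ holes in $I_i$. The same holds for the elements of $W(A')$ that
are not low, and these are different from those of $W(A)$. Counting the $d$
holes of $BB'$ gives $d\ge|W(A)|+|W(A')|-\beta+2\alpha$, that is,
\begin{equation}\label{third}
2\alpha\le f+\beta.
\end{equation}

Substituting (\ref{third}) and then (\ref{second}) into (\ref{first}), we get
$$E\le{5\over2}f+{3\over2}\beta\le{5\over2}f+{3\over8}E.$$
This is equivalent to $E\le4f$.
\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Theorem~\ref{linear}.}
The lower bound is Theorem~\ref{star}. For the upper bound, call a vertex $A$
{\em crowded} if $|W(A)|+e(A)/4>d/2$. By Lemma~\ref{walk}, no walk of length
three has both ends crowded. So the vertices that have a crowded neighbor form
an independent set. Give them the new color $0$, and keep $c_0$ on all other
vertices. The resulting coloring is proper and uses at most $t+1$ colors.

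The neighbors of a crowded vertex all have color $0$. By Lemma~\ref{seen}, the
neighbors of any other vertex have at most $\lfloor d/2\rfloor+1$ colors besides
$0$. Hence $\psi(SG(n,k))\le\lfloor d/2\rfloor+3=\lfloor t/2\rfloor+2$.
\hfill$\Box$

\medskip

For smaller $k$ we find the order of magnitude of the difference between the
chromatic number and the local chromatic number. The lower bound in the next
proposition is an observation from \cite{ST}.

\begin{prop}\label{small}
Let $t=n-2k+2\ge3$ and $r=\min(t,\lfloor k/6\rfloor)$. Then
$$t-k+1\le\psi(SG(n,k))\le t-{r\over4}+2.$$
\end{prop}

\proof
The lower bound is at most $2$ if $n<3k$, so assume $n\ge3k$. Delete the
elements of a vertex $A$ from the cyclically ordered set $[n]$. The Schrijver
graph on the remaining $n-k$ elements is a subgraph of $SG(n,k)$ whose vertices
lie in $N(A)$. It needs $t-k$ colors, which gives the lower bound.

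For the upper bound we may assume $r\ge1$. Choose $q_i=1$ for $i>r$, and choose
$q_1,\dots,q_r$ as equal as possible, so that each of them is at least $k/r$.
Put
$$O=\bigcup_{i\le r}O_i,\qquad R=\bigcup_{i\le r}(I_i\setminus O_i),\qquad
S=\bigcup_{i>r}I_i.$$
Then $|O|=k-1+r$, $|R|=k-1$, and $|S|=t-r$.

If a vertex $B$ meets $S$, color it with an index $i>r$ for which
$I_i\subseteq B$. Otherwise give it color $0$ if $|B\cap O|>|O|/2$. In the
remaining case color it with an index $i\le r$ for which $O_i\subseteq B$; one
exists by Lemma~\ref{holes}(iii). Any two sets of the same color intersect, so
the coloring is proper.

Let $A$ be a vertex and put $j=|A\cap S|$. At most $t-r-j$ colors larger than
$r$ appear on $N(A)$. Let $m$ be the number of colors from $[r]$ on $N(A)$. We
claim that $m\le3r/4+j$.

We may assume that $A$ has a neighbor $B$ with a color in $[r]$. Then
$|B\cap R|\ge k-|O|/2$. It follows that $|A\cap R|\le|O|/2$, and so
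$|A\cap O|\ge k-j-|O|/2$. The set $A$ misses $O_i$ for each of the $m$ colors
$i$. Therefore
$${mk\over r}\le|O|-|A\cap O|\le{3\over2}|O|-k+j\le{k+3r\over2}+j
\le{3k\over4}+j,$$
where the last step uses $r\le k/6$. Multiplying by $r/k\le1$ proves the claim.
Including color $0$, at most $t-r/4+1$ colors appear on $N(A)$.
\hfill$\Box$

\medskip

Thus $\chi(SG(n,k))-\psi(SG(n,k))$ is of order $\min(t,k)$ whenever this
minimum is large. The lower bound also shows that the formula of
Theorem~\ref{linear} can hold only if $k\ge\lceil t/2\rceil-1$. So the
hypothesis of that theorem is optimal up to the constant factor. The constant
$19$ is not meant to be the best possible.

\medskip\par\noindent
{\em Question.} What is the infimum of the constants $C$ such that
$\psi(SG(n,k))=\lfloor t/2\rfloor+2$ for all large $t$ and all $k\ge Ct$? By the
results above it lies between $1/2$ and $19$.

\begin{thebibliography}{99}

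\bibitem{Cs} P. Csorba, Homotopy types of box complexes, {\em Combinatorica},
{\bf 27} (2007), 669--682.

\bibitem{Dan} H.\,R. Daneshpajouh, On the gap between the co-indices of a free
$\2$-space and its suspension, arXiv:2607.06061.

\bibitem{EFHKRS} P. Erd\H{o}s, Z. F\"uredi, A. Hajnal, P. Komj\'ath, V. R\"odl,
\'A. Seress, Coloring graphs with locally few colors, {\em Discrete Math.},
{\bf 59} (1986), 21--34.

\bibitem{Fan} K. Fan, A generalization of Tucker's combinatorial lemma with
topological applications, {\em Annals of Mathematics}, {\bf 56} (1952),
431--437.

\bibitem{IJ} M. Izydorek, J. Jaworowski, Antipodal coincidence for maps of
spheres into complexes, {\em Proc.\ Amer.\ Math.\ Soc.}, {\bf 123} (1995),
1947--1950.

\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy,
{\em J. Combin.\ Theory Ser.\ A}, {\bf 25} (1978), 319--324.

\bibitem{Mat} J. Matou\v{s}ek, {\em Using the Borsuk-Ulam Theorem},
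Springer-Verlag, Berlin, 2003.

\bibitem{MZ} J. Matou\v{s}ek, G.\,M. Ziegler, Topological lower bounds for the
chromatic number: A hierarchy, {\em Jahresber.\ Deutsch.\ Math.-Verein.},
{\bf 106} (2004), 71--90.

\bibitem{Scep} E.\,V. \v{S}\v{c}epin, A certain problem of L.\,A. Tumarkin,
{\em Dokl.\ Akad.\ Nauk SSSR}, {\bf 217} (1974), 42--43; English translation:
{\em Soviet Math.\ Dokl.}, {\bf 15} (1974), 1024--1026.

\bibitem{Schr} A. Schrijver, Vertex-critical subgraphs of Kneser graphs,
{\em Nieuw Arch.\ Wisk.\ (3)}, {\bf 26} (1978), 454--461.

\bibitem{STZ} G. Simonyi, C. Tardif, A. Zsb\'an, Colourful theorems and indices
of homomorphism complexes, {\em Electron.\ J. Combin.}, {\bf 20} (2013), no.\ 1,
Paper 10.

\bibitem{ST} G. Simonyi, G. Tardos, Local chromatic number, Ky Fan's theorem,
and circular colorings, {\em Combinatorica}, {\bf 26} (2006), 587--626.

\bibitem{ST3} G. Simonyi, G. Tardos, Colorful subgraphs in Kneser-like graphs,
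{\em European J. Combin.}, {\bf 28} (2007), 2188--2200.

\bibitem{STV} G. Simonyi, G. Tardos, S.\,T. Vre\'cica, Local chromatic number
and distinguishing the strength of topological obstructions, {\em Trans.\
Amer.\ Math.\ Soc.}, {\bf 361} (2009), 889--908.

\bibitem{Wr} M. Wrochna, On inverse powers of graphs and topological
implications of Hedetniemi's conjecture, {\em J. Combin.\ Theory Ser.\ B},
{\bf 139} (2019), 267--295, arXiv:1712.03196.

\end{thebibliography}
\end{document}
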